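# On Star Expressions and Loop Elimination without Layers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabmayer and Fokkink proved that Milner's axioms are complete for bisimilarity of 1-free star expressions. The hard step is to show that a certain class of charts is closed under bisimulation collapse, a result that Schmid, Rot and Silva extended to all homomorphic images. We give a short, self-contained proof of completeness. It describes the class by a condition on all sets of edges of a chart, instead of by a labelling. Closure under homomorphic images then amounts to lifting paths, and a single induction gives both existence and uniqueness of solutions. We also show that the condition characterises the well-layered precharts, and so recover the closure theorem in full.

## 1 Introduction

Milner [11] interpreted regular expressions as processes and adapted Salomaa's axioms [12] so that they are sound for bisimilarity. He asked whether they are complete. The classical argument for languages does not apply, because some finite processes are not bisimilar to any expression.

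The first answers concerned fragments: the binary star without $0$ and $1$ [3], and perpetual loops [2]. Grabmayer and Fokkink [8] settled the case of *1-free* star expressions, and Grabmayer [6] built on their work to treat the full language. The 1-free theorem is the subject of the coalgebraic analysis by Schmid, Rot and Silva [13], and it is the theorem we reprove here.

The proofs in [8, 13] use charts whose transitions are labelled so as to display a hierarchy of loops, called *LLEE* or *well-layered* charts. To show that the bisimulation collapse of such a chart is again well-layered, they merge bisimilar states one pair at a time. One case analysis finds a pair in one of three admissible positions, and another repairs the labelling after the merge. Zhang and Liu [15], whose work is the closest to ours, avoid the merging. They control the loops of the collapse through specially chosen "well-structured" subcharts of the original chart, turn the resulting elimination order into a layered one, and then apply the solution theory of [8]. The generalisation by Kappé and Schmid [10] takes the closure theorem as given.

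All of these proofs depend on constructing a hierarchy of loops in the quotient, and our observation is that none is needed. We ask only that *every* set of edges containing an infinite path contain an edge that can be eliminated. Sets of edges pull back along homomorphisms and eliminable edges push forward, so this property passes to quotients at once. Our contributions are as follows.

- We prove the completeness theorem of [8], which is Theorem 4.2 of [13], from three short lemmas. They use no labelling, layering, merging of states or choice of special preimages.
- We show that our condition is equivalent to well-layeredness. This gives closure under homomorphic images [13, Theorem 4.1], also for infinite precharts. The equivalence is not needed for completeness.
- We deduce that the expressions modulo the axioms form a well-layered prechart, which [13, Section 5.1] considers likely but leaves unproved.

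Several ingredients come from earlier work. The strategy of solving the collapse is that of [8]. Loop elimination is due to Grabmayer and Fokkink [4, 8], and our eliminable edges are essentially their loop-entry transitions. Relating the loops of a quotient to loops of the original chart is central to [15]. The word *reducible* is borrowed from flow graphs [9], where back edges are defined by a similar domination condition and path expressions are computed by elimination [14]. What is new, to our knowledge, is the quantification over all sets of edges and the proof that it makes possible.

Section 2 fixes notation, and Section 3 reduces completeness to three steps. Section 4 carries them out and makes the comparison with well-layeredness. Section 5 derives a finality result. The appendices contain the routine facts of Section 2 and the proof of the comparison.

## 2 Precharts and 1-free Star Expressions

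Fix a set $A$ of actions. The set $\mathrm{SExp}$ of *1-free star expressions* is given by
$$e,f ::= 0 \mid a\in A \mid e+f \mid ef \mid e*f .$$

A *prechart* is a set $X$ of states with *transitions* $x\xrightarrow{a}y$ and *outputs* $x\Rightarrow a$, finitely many at each state. We write $x\to y$, and call $y$ a *successor* of $x$, if $x\xrightarrow{a}y$ for some $a$. A *subprechart* is a subset closed under successors, and $\langle x\rangle$ is the least one containing $x$. A prechart is *locally finite* if every $\langle x\rangle$ is finite.

The set $\mathrm{SExp}$ is a prechart with exactly the following transitions and outputs.

- $0$ has none, and $a$ has only the output $a\Rightarrow a$.
- $e+f$ has those of $e$ and those of $f$.
- $ef$ has no outputs. It has a transition $ef\xrightarrow{a}f$ when $e\Rightarrow a$, and $ef\xrightarrow{a}xf$ when $e\xrightarrow{a}x$.
- $g=e*f$ has those of $f$, together with $g\xrightarrow{a}g$ when $e\Rightarrow a$, and $g\xrightarrow{a}xg$ when $e\xrightarrow{a}x$.

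A *bisimulation* is a relation such that related states have the same outputs and match each other's $a$-transitions with related targets, for every $a$. We write $\sim$ for bisimilarity. A *homomorphism* $h:X\to Y$ is a function whose graph is a bisimulation. That is, $x$ and $h(x)$ have the same outputs, and the $a$-successors of $h(x)$ are exactly the images of the $a$-successors of $x$. The *collapse* $X/{\sim}$ is a prechart for which the quotient map is a homomorphism.

*Provable equivalence* $\equiv$ is the least congruence on $\mathrm{SExp}$ satisfying the following axioms and rule [8].

$$
\begin{array}{llll}
\text{(B1)} & e+f\equiv f+e & \text{(B6)} & e+0\equiv e\\
\text{(B2)} & e+(f+g)\equiv(e+f)+g & \text{(B7)} & 0e\equiv 0\\
\text{(B3)} & e+e\equiv e & \text{(BKS1)} & e*f\equiv e(e*f)+f\\
\text{(B4)} & (e+f)g\equiv eg+fg & \text{(BKS2)} & (e*f)g\equiv e*(fg)\\
\text{(B5)} & e(fg)\equiv(ef)g & \text{(RSP)} & g\equiv eg+f\ \text{ implies }\ g\equiv e*f
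\end{array}
$$

### 2.1 Linear systems and solutions

We calculate in the algebra $K=\mathrm{SExp}/{\equiv}$, writing $[e]$ for the class of $e$ and dropping the brackets on $0$ and on actions. A finite sum in $K$ depends only on its set of summands, and the empty sum is $0$. By (B4) and (B7), multiplication on the right distributes over finite sums. By (BKS1) and (RSP), for all $p,q,z\in K$,
$$z=pz+q\quad\Longleftrightarrow\quad z=p*q. \tag{1}$$

A *solution* of a prechart $X$ is a map $s:X\to K$ such that, for every $x\in X$,
$$s(x)=\sum_{x\Rightarrow a}a+\sum_{x\xrightarrow{a}y}a\,s(y).$$

The following facts are standard [1, 8]. They are proved in Appendix A.

**Lemma 2.1.**

1. $\mathrm{SExp}$ is locally finite.
2. The map $e\mapsto[e]$ is a solution of every subprechart of $\mathrm{SExp}$.
3. If $h:X\to Y$ is a homomorphism and $s$ is a solution of $Y$, then $s\circ h$ is a solution of $X$.

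## 3 The Local Approach

We follow the strategy of [8], which is called the *local approach* in [13]. It asks for a class $\mathcal C$ of finite precharts and three verifications.

- **Step 1.** Every finite subprechart of $\mathrm{SExp}$ belongs to $\mathcal C$.
- **Step 2.** Every member of $\mathcal C$ has exactly one solution.
- **Step 3.** $\mathcal C$ is closed under homomorphic images.

**Lemma 3.1.** *If such a class exists, then $e\sim f$ implies $e\equiv f$.*

*Proof.* The prechart $X=\langle e\rangle\cup\langle f\rangle$ is finite by Lemma 2.1(1), so $X$ and $X/{\sim}$ belong to $\mathcal C$. Let $h:X\to X/{\sim}$ be the quotient map, and let $s$ be the solution of $X/{\sim}$. By Lemma 2.1(2) and (3), both $x\mapsto[x]$ and $s\circ h$ are solutions of $X$, so they coincide. Hence $[e]=s(h(e))=s(h(f))=[f]$. ∎

## 4 Loop Elimination without Layers

### 4.1 Reducibility

An *edge* of a prechart is a pair $(x,y)$ with $x\to y$. Let $T$ be a set of edges. A *$T$-path* is a nonempty finite or infinite sequence of states whose consecutive pairs lie in $T$. It *visits* all of its states, including the first.

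**Definition 4.1.** A *$T$-run* is a $T$-path that is infinite or ends in a state with an output. An edge $(v,w)\in T$ *returns in $T$* if every $T$-run from $w$ visits $v$. A prechart is *reducible* if every set $T$ of its edges that has an infinite path contains an edge that returns in $T$.

For example, an edge $(v,v)\in T$ always returns. A cycle of two states that both have outputs is not reducible, since neither of its two edges returns.

We take $\mathcal C$ to be the class of finite reducible precharts. A subprechart of a reducible prechart is clearly reducible, so the next lemma gives Step 1.

**Lemma 4.1.** *$\mathrm{SExp}$ is reducible.*

*Proof.* For a set $T$ of edges and an expression $g$, put
$$T/g=\{(x,y)\mid x\to y\text{ and }(xg,yg)\in T\}.$$
A state $xg$ has no outputs, so no run ends there. Each successor of $xg$ is either $yg$ with $x\to y$, or else it is $g$ and $x$ has an output. Following a run step by step, we obtain:

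> (†) Every $T$-run from $xg$ begins with $x_0g,\,x_1g,\dots$, where $x_0,x_1,\dots$ is a $T/g$-run from $x$. If this $T/g$-run is finite, the $T$-run continues with $g$.

In particular, if $(v,w)$ returns in $T/g$, then $(vg,wg)$ returns in $T$. Call $T$ *stuck* if none of its edges returns in $T$. Thus $T/g$ is stuck whenever $T$ is.

We must show that stuck sets have no infinite paths. It suffices to prove the following by induction on $e$:

> $P(e)$: for every stuck $T$, no infinite $T$-path starts at a successor of $e$.

Applying $P(e)$ to $T/g$ and using (†), we see that $P(e)$ has this consequence:

> (‡) If $T$ is stuck and $e\to x$, then for every $g$, every $T$-run from $xg$ visits $g$.

The expressions $0$ and $a$ have no successors. Now assume $P(e)$ and $P(f)$, and let $T$ be stuck.

- A successor of $e+f$ is a successor of $e$ or of $f$, so $P(e+f)$ holds.
- A successor of $ef$ is $f$, or $xf$ with $e\to x$. By (‡), an infinite $T$-path from it visits $f$. It then continues from a successor of $f$, contradicting $P(f)$.
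- Let $g=e*f$, and consider an infinite $T$-path from a successor of $g$. By $P(f)$, the path contains no successor of $f$. So each successor $w$ of $g$ on the path is $g$, or $xg$ with $e\to x$. By (‡), every $T$-run from such a $w$ visits $g$. Applied to the first state, this shows that the path visits $g$. Applied to the state $w$ that follows $g$, it shows that $(g,w)$ returns in $T$, although $T$ is stuck. ∎

### 4.2 Existence and uniqueness of solutions

For Step 2, we delete returning edges one at a time, recording each deleted edge as a coefficient on its source. A deletion does not change the set of solutions, so any returning edge can be chosen.

**Lemma 4.2.** *Every finite reducible prechart has exactly one solution.*

*Proof.* Let $X$ be finite and reducible. For a set $T$ of edges, write $x\xrightarrow{a}_Ty$ if $x\xrightarrow{a}y$ and $(x,y)\in T$. Given also $\ell:X\to K$, let $E(T,\ell)$ be the system
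$$s(x)=\ell(x)\,s(x)+\sum_{x\Rightarrow a}a+\sum_{x\xrightarrow{a}_Ty}a\,s(y)\qquad(x\in X).$$
We show by induction on $|T|$ that every such system has exactly one solution $s:X\to K$. The lemma is the case where $T$ contains all edges and $\ell$ is constantly $0$.

By (1), the equation at $x$ is equivalent to
$$s(x)=\ell(x)*\Big(\sum_{x\Rightarrow a}a+\sum_{x\xrightarrow{a}_Ty}a\,s(y)\Big).\tag{2}$$
If $T$ has no infinite path, then (2) is a definition by well-founded recursion, and we are done.

Otherwise, some edge $(v,w)$ returns in $T$. Define its *body* $B$ to be the set of states on $T$-paths from $w$ that do not visit $v$. Then $v\notin B$, and $B\cup\{v\}$ contains $w$ and all $T$-successors of states in $B$. Since $(v,w)$ returns, $B$ contains no state with an output and no infinite $T$-path. We can therefore define $t:B\to K$ by well-founded recursion:
$$t(x)=\ell(x)*\sum_{x\xrightarrow{a}_Ty}a\,t(y),$$
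where the term $a\,t(v)$ is to be read as $a$.

Suppose that $s$ satisfies the equations at the states of $B$. We claim that
$$a\,s(y)=(a\,t(y))\,s(v)\qquad\text{for all }a\in A\text{ and }y\in B\cup\{v\}.\tag{3}$$
For $y=v$, this holds by our convention. If $x\in B$ and (3) holds for the $T$-successors of $x$, then (2), distributivity and (BKS2) give
$$s(x)=\ell(x)*\Big(\Big(\sum_{x\xrightarrow{a}_Ty}a\,t(y)\Big)s(v)\Big)=t(x)\,s(v).$$
By (B5), (3) holds for $x$, and the claim follows by well-founded induction.

Now let $T'=T\setminus\{(v,w)\}$, and let $\ell'$ agree with $\ell$ except that
$$\ell'(v)=\ell(v)+\sum_{v\xrightarrow{a}w}a\,t(w).$$
The systems $E(T,\ell)$ and $E(T',\ell')$ have the same equation at every state other than $v$, and in particular on $B$. Any $s$ satisfying these common equations satisfies (3), and hence
$$\ell(v)\,s(v)+\sum_{v\xrightarrow{a}w}a\,s(w)=\ell'(v)\,s(v).$$
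For such an $s$, the two equations at $v$ are equivalent. The two systems therefore have the same solutions, and the induction hypothesis applies to $E(T',\ell')$. ∎

### 4.3 Closure under homomorphic images

Step 3 is where the earlier proofs spend most of their effort.

**Lemma 4.3.** *If $X$ is reducible and $h:X\to Y$ is a surjective homomorphism, then $Y$ is reducible.*

*Proof.* Let $T$ be a set of edges of $Y$ with an infinite path, and put
$$S=\{(x,x')\mid x\to x'\text{ and }(h(x),h(x'))\in T\}.$$
Since $h$ is a homomorphism, every $T$-run from $h(x)$ is the image of an $S$-run from $x$. Since $h$ is surjective, $S$ has an infinite path, so some edge $(v,w)$ returns in $S$. Every $T$-run from $h(w)$ is the image of an $S$-run from $w$, and so visits $h(v)$. Thus $(h(v),h(w))$ returns in $T$. ∎

Lemmas 4.1, 4.2 and 4.3 are Steps 1, 2 and 3, so Lemma 3.1 yields the main theorem.

**Theorem 4.1 (Completeness).** *For all $e,f\in\mathrm{SExp}$, if $e\sim f$, then $e\equiv f$.*

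### 4.4 Well-layeredness

It remains to compare our class with that of [13]. Suppose the edges of a prechart are partitioned into *entry* edges $\to_{\mathsf e}$ and *body* edges $\to_{\mathsf b}$. Write $x\curvearrowright y$ if there is a path
$$x\to_{\mathsf e}x_1\to_{\mathsf b}\cdots\to_{\mathsf b}x_n=y\qquad\text{with }n\ge1\text{ and }x\notin\{x_1,\dots,x_n\}.$$

**Definition 4.2** ([13, Definition 4.1]). The partition is a *layering witness* if

- (W1) there is no cycle of body edges;
- (W2) every entry edge lies on a cycle;
- (W3) $\curvearrowright$ is acyclic; and
- (W4) $x\curvearrowright y$ implies that $y$ has no output.

A prechart is *well-layered* if it is locally finite and has a layering witness.

**Proposition 4.1.** *A prechart is well-layered if and only if it is locally finite and reducible.*

The proof is in Appendix B. Homomorphisms satisfy $h(\langle x\rangle)=\langle h(x)\rangle$, so homomorphic images of locally finite precharts are locally finite. Lemma 4.3 now gives the closure theorem, whose finite case is [13, Theorem 4.1].

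**Theorem 4.2.** *Every homomorphic image of a well-layered prechart is well-layered.*

## 5 The Global Approach

The *global approach* of [13] expresses completeness as a finality property of $\mathrm{SExp}/{\equiv}$. There, the class of finite well-layered precharts is enlarged to the *locally well-layered* ones: the locally finite precharts whose finite subprecharts are all well-layered. Appendix B shows that these are exactly the well-layered precharts.

In this section only, we use soundness of the axioms [8, 11]: $e\equiv f$ implies $e\sim f$. Together with Theorem 4.1, it identifies $K$ with the prechart $\mathrm{SExp}/{\sim}$.

**Corollary 5.1.** *The prechart $\mathrm{SExp}/{\equiv}$ is well-layered, and every well-layered prechart has exactly one homomorphism into it.*

*Proof.* By Lemmas 2.1(1) and 4.1 and Proposition 4.1, $\mathrm{SExp}$ is well-layered. By Theorem 4.2, so is its image $K$.

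Let $X$ be well-layered. Each $\langle x\rangle$ is finite and reducible, and so has a unique solution $s_x$. By uniqueness, $s_x$ restricts to $s_y$ for every $y\in\langle x\rangle$. Hence $s(x)=s_x(x)$ defines a solution of $X$.

Choose a representative $e_y$ of each $s(y)$. Then $s(x)$ is the class of $\sum_{x\Rightarrow a}a+\sum_{x\xrightarrow{a}y}a\,e_y$. This expression has the same outputs as $x$, and its $a$-successors are the $e_y$ with $x\xrightarrow{a}y$. Since the quotient map is a homomorphism, so is $s$.

Finally, any two homomorphisms $X\to K$ send each state to bisimilar states, and bisimilar states of a collapse are equal. ∎

## 6 Discussion and Future Work

The loop elimination property of [4, 8] says that *some* sequence of eliminations removes all infinite paths. Reducibility says that elimination can proceed from *every* set of edges that has an infinite path. This is related to the confluence of loop elimination studied by Grabmayer [7], but it also covers sets of edges that no sequence of eliminations would reach. Lemma 4.3 uses exactly this freedom, because the preimage of a set of edges need not respect any loop structure of the original prechart.

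The argument depends on the absence of $1$. Observation (†) uses the fact that a product has no outputs, and (1) uses the fact that (RSP) has no side condition. In the presence of $1$, the layered property is not preserved by collapse [6, 8], and we make no claim about that case. It would be interesting to know whether a condition on all sets of edges can shorten the proof in [6] as well.

## Appendix A. Proofs from Section 2

*Proof of Lemma 2.1.* **(1)** Write $Ug=\{xg\mid x\in U\}$. Define finite sets by $D(0)=D(a)=\emptyset$ and
$$
\begin{aligned}
D(e+f)&=D(e)\cup D(f),\\
D(ef)&=D(e)f\cup\{f\}\cup D(f),\\
D(e*f)&=D(e)(e*f)\cup\{e*f\}\cup D(f).
\end{aligned}
$$
By induction on $e$, the transition rules show that every successor of a member of $\{e\}\cup D(e)$ lies in $D(e)$. Hence $\langle e\rangle\subseteq\{e\}\cup D(e)$.

**(2)** Put $\partial(e)=\sum_{e\Rightarrow a}a+\sum_{e\xrightarrow{a}x}a[x]$. We show $[e]=\partial(e)$ by induction on $e$. The cases $0$ and $a$ are immediate, and $\partial(e+f)=\partial(e)+\partial(f)$ settles sums. For any $g$, distributivity and (B5) give
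$$\partial(e)[g]=\sum_{e\Rightarrow a}a[g]+\sum_{e\xrightarrow{a}x}a[xg]=\partial(eg),$$
which settles products. Finally, $g=e*f$ has the same transitions and outputs as $eg+f$. So, by (BKS1),
$$[g]=[e][g]+[f]=\partial(e)[g]+\partial(f)=\partial(eg)+\partial(f)=\partial(g).$$

**(3)** The states $x$ and $h(x)$ have the same outputs, and
$$\{a\,s(z)\mid h(x)\xrightarrow{a}z\}=\{a\,s(h(y))\mid x\xrightarrow{a}y\}.$$
A sum depends only on its set of summands, so the equation for $s$ at $h(x)$ is the equation for $s\circ h$ at $x$. ∎

## Appendix B. Proofs from Section 4

It is known that loop elimination can be rearranged into layered form [5, 15]. The second part of the following proof is a version of that fact for our definitions.

*Proof of Proposition 4.1.*

**Well-layered precharts are reducible.** Fix a layering witness, and let $T$ have an infinite path from $x$. Since $\langle x\rangle$ is finite, this path contains an entry edge by (W1). By (W3) and finiteness of $\langle x\rangle$, we can choose an entry edge $(v,w)\in T$ in $\langle x\rangle$ such that no $u$ with $v\curvearrowright u$ is the source of an entry edge in $T$.

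Consider a $T$-path from $w$ that does not visit $v$. By induction along the path, each of its states $u$ satisfies $v\curvearrowright u$, and each of its edges is a body edge. By (W1) the path is finite, and by (W4) its last state has no output. So it is not a run, and $(v,w)$ returns in $T$.

**Finite reducible precharts are well-layered.** Call an edge *proper in $T$* if it returns in $T$ and lies on a $T$-cycle.

Every $T$ with a cycle has a proper edge. To see this, let $T^\circ$ consist of the edges of $T$ whose target is the start of some $T$-run. The $T$-runs are exactly the $T^\circ$-runs, so $T^\circ$ has an infinite path, and some edge $(v,w)$ returns in $T^\circ$. This edge also returns in $T$. Some $T$-run starts at $w$, and it must visit $v$, so the edge lies on a $T$-cycle.

Let $T_0$ be the set of all edges. As long as $T_i$ has a cycle, choose an edge $(v_i,w_i)$ that is proper in $T_i$. Let $B_i$ be its body in $T_i$, as in Lemma 4.2, and put $T_{i+1}=T_i\setminus\{(v_i,w_i)\}$. We claim that the choices can be made so that
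$$v_i\notin B_j\qquad\text{for all }j\le i.\tag{4}$$

The case $j=i$ is automatic. Suppose (4) holds at all stages before $i$, and call the source of an edge that is proper in $T_i$ a *head*. If no $B_j$ with $j<i$ contains a head, any proper edge will do. Otherwise, take the largest $j<i$ such that $B_j$ contains a head $u$. Let $(u,u')$ be proper in $T_i$, and let $C$ be a simple $T_i$-cycle through this edge.

Since $u\in B_j$ and $T_i\subseteq T_j$, every $T_i$-run from $u$ visits $v_j$. Going round $C$ forever is such a run, so $v_j$ lies on $C$. Also $v_j\ne u$, because $v_j\notin B_j$. Let $(v_j,w)$ be the edge of $C$ that leaves $v_j$.

Take any $T_i$-run from $w$, and prefix it with the segment of $C$ from $u'$ to $v_j$. The result is a $T_i$-run from $u'$, so it visits $u$. The segment does not contain $u$, so the original run visits $u$, and therefore $v_j$. Thus $(v_j,w)$ is proper in $T_i$, and $v_j$ is a head. It lies in no $B_k$ with $k\le j$, by (4) at stage $j$, and in no $B_k$ with $j<k<i$, by maximality of $j$. Choosing $(v_i,w_i)=(v_j,w)$ establishes (4).

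When the process stops, declare the deleted edges to be entry edges and the remaining ones to be body edges. Then (W1) and (W2) hold by construction. Body edges belong to every $T_i$, so if $x\curvearrowright y$ through the entry edge $(v_i,w_i)$, then $y\in B_i$. This gives (W4). If in addition $y=v_k$, then $k<i$ by (4). The indices of the entry edges would therefore decrease strictly around any $\curvearrowright$-cycle, which gives (W3).

**The locally finite case.** A layering witness restricts to a witness on every subprechart. Conversely, a partition of the edges of $X$ is a witness if its restriction to every $\langle x\rangle$ is one.

Let $X$ be locally finite, and suppose that each of its finite subprecharts is well-layered. By the previous part, this holds when $X$ is reducible. For a finite subprechart $U$, let $W_U$ be the set of partitions of the edges of $X$ that restrict to a witness on $U$. Each $W_U$ is a nonempty closed subset of the compact space $\{\mathsf e,\mathsf b\}^{\text{edges of }X}$, and $W_{U\cup V}\subseteq W_U\cap W_V$. Hence some partition lies in every $W_U$, and it is a layering witness for $X$. ∎
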